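\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Hom}{\operatorname{Hom}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{Symplectic fillings of links of weighted homogeneous surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the weighted homogeneous surface singularities for which every symplectic filling of the link is the complement of a divisor in a rational or ruled surface. For the rational ones with reduced fundamental cycle and at most four arms, there are finitely many minimal fillings, and all are Milnor fibres. In general finiteness fails: the link of a rational singularity can have infinitely many Stein fillings.
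\end{abstract}

\section{Introduction}

The complex tangencies to the link $L$ of a normal surface singularity form a contact structure, which is filled by resolutions and by Milnor fibres. One would like to know how far an arbitrary symplectic filling can be from these algebraic ones. Building on work of McDuff, Lisca and Ohta--Ono, Bhupal and Ono \cite{BO} proved that for a quotient singularity every filling is deformation equivalent to the complement of a divisor in an iterated blow-up of $\C P^2$ or $\C P^1\times\C P^1$. They deduced that there are finitely many minimal fillings. Park, Park, Shin and Urz\'ua \cite{PPSU} then identified these, up to diffeomorphism, with Milnor fibres.

The compactifying divisor is defined for every weighted homogeneous normal surface singularity. Such a singularity has a star-shaped resolution graph. We denote by $g$ and $-b$ the genus and the self-intersection number of the central curve. The $n$ arms are given by the Hirzebruch--Jung continued fractions of $p_i/q_i$, where $0<q_i<p_i$.

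For $g=0$, Starkston \cite{St} proved finiteness up to diffeomorphism when $b\geq n+3$, and when $b\geq n+1$ and $n\leq5$. Choi and Park classified the fillings for $n=3$, $b\geq4$ \cite{CP1}, and all minimal fillings are Milnor fibres for $b\geq n+3$ \cite{CP2}. For $b=n+1$, Plamenevskaya and Starkston \cite{PS} found links with any prescribed finite number of fillings which are not Milnor fibres. Infinite families of fillings are known for various non-rational singularities \cite{OO2,AO,KO}. Baykur \cite{Ba} recently found them for some planar contact manifolds; see also \cite{Oz}. We know of no earlier example which is the link of a rational singularity.

In this paper we study both conclusions of \cite{BO} for general weighted homogeneous singularities. Put
$$d_k=kb-\sum_{i=1}^n\Big\lceil\frac{kq_i}{p_i}\Big\rceil ,$$
and consider the condition
\begin{equation}\label{eq:star}
d_k\geq 2g-1\quad\text{for all }k\geq1. \tag{$*$}
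\end{equation}
For $g=0$ it says that the singularity is rational \cite{P1}. For $g\geq1$ it says that $b-n\geq2g-1$. Our first result gives the exact range of the main theorem of \cite{BO}.

\begin{theorem}\label{thm:A}
Let $L$ be the link of a weighted homogeneous surface singularity.
\begin{enumerate}[\rm (1)]
\item If \eqref{eq:star} holds, every symplectic filling of $L$ is deformation equivalent to the complement of the compactifying divisor in an iterated blow-up of $\C P^2$ or of a ruled surface. If the singularity is rational, this is an iterated blow-up of $\C P^2$ or $\C P^1\times\C P^1$.
\item If \eqref{eq:star} fails, $L$ has minimal symplectic fillings with arbitrarily large $b^+$.
\end{enumerate}
\end{theorem}

By a {\em compactification} we mean a closed symplectic $4$-manifold $Z$ together with a symplectic divisor $K$ which has the graph of the compactifying divisor (see Section~\ref{sec:wh}). It is {\em minimal} if $Z\setminus K$ contains no symplectic $(-1)$-sphere. These pairs are the objects listed in \cite{BO}. A rational singularity has $b\geq n-1$, and its fundamental cycle is reduced exactly when $b\geq n$. The case $n\leq2$ is that of cyclic quotients.

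\begin{theorem}\label{thm:B}
Suppose that $g=0$, $n\in\{3,4\}$ and $b\geq n$. Then there are finitely many minimal compactifications, and hence finitely many minimal symplectic fillings, up to deformation equivalence. Every minimal filling is deformation equivalent to a Milnor fibre of the singularity.
\end{theorem}

Finiteness does not extend to all rational singularities, even when the link is a small Seifert manifold.

\begin{theorem}\label{thm:C}
The singularities with $g=0$ and the following invariants are rational. The link of each has infinitely many minimal symplectic fillings with pairwise non-isomorphic fundamental groups.
\begin{center}
\begin{tabular}{|c|c|c|l|}
\hline
 & $n$ & $b$ & $(p_i,q_i)$\\ \hline
{\rm (a)} & $3$ & $2$ & $(128,15),\ (128,111),\ (32,31)$\\
{\rm (b)} & $4$ & $3$ & $(32,7),\ (32,23),\ 2\times(16,15)$\\
{\rm (c)} & $6$ & $6$ & $6\times(9,7)$\\
{\rm (d)} & $27$ & $28$ & $9\times(12,11),\ 18\times(9,8)$\\ \hline
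\end{tabular}
\end{center}
In cases {\rm (c)} and {\rm (d)} the fillings can be taken to be Stein.
\end{theorem}

\begin{theorem}\label{thm:D}
There is a singularity with $g=0$ and $b=n=5$ which has infinitely many deformation classes of minimal compactifications.
\end{theorem}

Thus neither $b\geq n$ nor $n\leq4$ can be weakened by one in Theorem~\ref{thm:B}.

Several of the methods have earlier sources. The arithmetic in Theorem~\ref{thm:A} is that of the criterion for transverse contact structures on Seifert manifolds, which Lisca and Mati\'c \cite{LiM} related to symplectic embeddings. Bhupal and Stipsicz \cite{BS} used rational compactifications for the graphs relevant to rational homology disc smoothings. The use of branched coverings in Theorem~\ref{thm:B} is modelled on Orevkov's treatment of trigonal curves \cite{Or}. The passage to Milnor fibres is Pinkham's \cite{P2}, as in \cite{SSW,PPSU}. The idea of distinguishing twisted fibre sums by their fundamental groups appears in \cite{OS,Sm} and, for planar fibres, in \cite{Ba}. Here the sums are arranged so that the divisors glue to a star-shaped tree of spheres.

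\section{Preliminaries}

As in \cite{BO}, we translate questions on fillings into questions on divisors in closed manifolds. All fillings are strong. A {\em symplectic divisor} is a finite union of closed embedded symplectic surfaces which meet positively and transversally, no three at a point. Two pairs $(Z,K)$ are {\em deformation equivalent} if, after a diffeomorphism, they are joined by a path of symplectic forms and symplectic divisors.

We use the following standard facts on blowing up (cf.\ \cite{MP,BO}). After a small isotopy, a symplectic divisor is holomorphic for a tame almost complex structure which is integrable near it. We may then blow up its points and blow down its $(-1)$-spheres in the complex sense. The result is again tamed by a symplectic form, unique up to deformation. Blowing up a node, or a smooth point of a given component, is well defined on deformation classes. If a configuration with worse singular points is deformed, keeping the complex structure and the curves fixed near these points, then the deformation lifts to the resolution.

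\begin{theorem}\label{thm:ruled}
Let $(Z,\omega)$ be a closed symplectic $4$-manifold.
\begin{enumerate}[\rm (1)]
\item {\rm (McDuff \cite{M})} If $C\subset Z$ is an embedded symplectic sphere with $C\cdot C=0$, then blowing down $(-1)$-spheres away from $C$ turns $Z$ into an $S^2$-bundle with fibre $C$.
\item {\rm (Liu \cite{Liu}, Ohta--Ono \cite{OO1})} If $c_1(Z)\cdot[\omega]>0$, then $Z$ is an iterated blow-up of $\C P^2$ or of a ruled surface.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:crit}
The conclusion of {\rm (2)} holds if $Z$ contains a connected embedded symplectic surface $\Sigma$ with $\Sigma\cdot\Sigma\geq0$ and $c_1(Z)[\Sigma]>0$.
\end{lemma}

\begin{proof}
Inflation along $\Sigma$ deforms $\omega$ to a form in the class $[\omega]+t\,{\rm PD}[\Sigma]$, for any $t>0$. Take $t$ large.
\end{proof}

\begin{theorem}[Li--Mak \cite{LM}]\label{thm:LM}
Let $K\subset Z$ be a connected symplectic divisor whose intersection matrix is nondegenerate and not negative definite. After a deformation of the pair, $K$ has a concave regular neighbourhood. The contact structure on its boundary depends only on the weighted graph of $K$.
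\end{theorem}

\begin{theorem}[Gompf \cite{Go}]\label{thm:sum}
For $i=1,2$ let $D_i\cup F_i\subset Z_i$ be a symplectic divisor, where the $F_i$ are spheres with $F_1\cdot F_1+F_2\cdot F_2=0$. Let $\varphi\colon F_1\to F_2$ be an orientation-preserving diffeomorphism taking $F_1\cap D_1$ onto $F_2\cap D_2$. Then the sum of $Z_1$ and $Z_2$ along $\varphi$ has a symplectic structure for which $D_1$ and $D_2$ glue to a symplectic divisor. The self-intersection numbers of components which are glued together add up.
\end{theorem}

We shall distinguish fundamental groups by twisted cohomology. Let $\F$ be a field and $\chi\colon\pi_1(M)\to\F^*$ a character. Cocycles for $H^1(M;\chi)$ are the same as actions $x\mapsto\chi(\gamma)x+u(\gamma)$ of $\pi_1(M)$ on $\F$. The coboundaries are the actions with a fixed point. If $\chi(\gamma)=1$, then $u(\gamma)$ depends only on the class of $u$.

\begin{lemma}\label{lem:coh}
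Let $M$ be the complement of a divisor $D$ in a smooth projective surface.
\begin{enumerate}[\rm (1)]
\item Let $F$ be a smooth connected curve transverse to $D$, meeting a component on whose meridian $\chi\neq1$. Then $H^1(M\setminus F;\chi)=H^1(M;\chi)$.
\item If $\F=\C$ and $\chi$ has prime order $\ell$, then
$\dim H^1(M;\chi)\leq\dim\Hom(\pi_1(M),\F_\ell)-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The group $\pi_1(M)$ is obtained from $\pi_1(M\setminus F)$ by killing a meridian $\mu$ of $F$. This meridian commutes with an element $\gamma$ such that $\chi(\gamma)\neq1$. Every cocycle then satisfies $(\chi(\gamma)-1)u(\mu)=0$, so it descends.

(2) Fix a finite presentation and a primitive $\ell$-th root of unity $\zeta$. The cocycles form the kernel of a matrix over $\Z[\zeta]$, whose reduction modulo $1-\zeta$ has kernel $\Hom(\pi_1(M),\F_\ell)$. Reduction does not increase the rank, and the coboundaries form a line.
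\end{proof}

\section{Weighted homogeneous singularities}\label{sec:wh}

We recall Pinkham's description \cite{P1,P2}. Put $r_i=1-q_i/p_i$. There are a curve $C$ of genus $g$, distinct points $P_i\in C$ and a divisor $N_0$ of degree $b-n$ such that $N=N_0+\sum r_iP_i$ has positive degree and the singularity has graded ring
$$\bigoplus_{k\geq0}H^0(C,\lfloor kN\rfloor).$$
Note that $d_k=\deg\lfloor kN\rfloor=k(b-n)+\sum\lfloor kr_i\rfloor$.

We regard $N$ as an orbifold line bundle over $C$, where $P_i$ has order $p_i$. The affine surface is compactified by adding the zero section of $N$. Resolving the $n$ cyclic quotient points on the zero section gives the {\em compactifying divisor} $K$. It is star-shaped, its central curve is $C$, and
$$C\cdot C=b-n .$$
Read from the centre outwards, its $i$-th arm is a string of spheres with self-intersection numbers $-c_{i1},-c_{i2},\dots$, where
$$1/r_i=[c_{i1},c_{i2},\dots]=c_{i1}-\cfrac{1}{c_{i2}-\cdots},\qquad c_{ij}\geq2 .$$
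We write $S_i$ for the first sphere of this arm. Since $\deg N>0$, the intersection matrix of $K$ is nondegenerate with $b^+=1$.

A concave neighbourhood $Y$ of $K$ is a cap for the contact manifold $L$. So a filling $X$ gives a compactification $(X\cup Y,K)$, which is minimal if $X$ is. Conversely, by Theorem~\ref{thm:LM}, the deformation class of a compactification $(Z,K)$ determines a deformation class of fillings $X$ (cf.\ \cite[Section 4]{BO}). We have
\begin{equation}\label{eq:dict}
\pi_1(X)=\pi_1(Z\setminus K),\qquad b^+(X)=b^+(Z)-1 .
\end{equation}
Neither invariant changes when $X$ is blown down to a minimal filling.

\section{Compactification of symplectic fillings}

\subsection{Rational and ruled compactifications}

The following proposition gives part (1) of Theorem~\ref{thm:A}.

\begin{proposition}
Assume \eqref{eq:star} and let $(Z,K)$ be a compactification. Then $Z$ is an iterated blow-up of $\C P^2$ or of a ruled surface, and it is rational if $g=0$.
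\end{proposition}

\begin{proof}
In a blow-up of an irrational ruled surface the spherical classes span a negative semidefinite subspace. So the second assertion follows from the first.

We have $C\cdot C=d_1$ and $c_1(Z)[C]=d_1+2-2g>0$. Lemma~\ref{lem:crit} applies unless $g=0$ and $C\cdot C=-1$, which we now assume. Then $\sum r_i>1$, so $n\geq2$, and \eqref{eq:star} reads
\begin{equation}\label{eq:floor}
\sum_i\lfloor kr_i\rfloor\geq k-1\quad\text{for all }k\geq1 .
\end{equation}
Order the arms so that $r_1\geq r_2\geq\cdots$. Let $\Lambda$ be the string formed by $C$ and the first two arms.

If $r_1+r_2\geq1$, then $\Lambda$ is not negative definite. A string with all weights at most $-2$ is negative definite. Hence successive blow-downs of $(-1)$-spheres in $\Lambda$ produce an embedded sphere of nonnegative self-intersection number, and Lemma~\ref{lem:crit} applies.

Suppose that $r_1+r_2<1$. Let $h/m$ be the fraction of least denominator in the open interval $(r_1,1-r_2)$. Then $\lfloor mr_1\rfloor+\lfloor mr_2\rfloor\leq m-2$. By \eqref{eq:floor}, there is a third arm and $r_3\geq1/m$. In particular
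$$c:=-S_3\cdot S_3=\lceil1/r_3\rceil\leq m .$$
Let $h'/s<h/m<h''/t$ be the Farey parents of $h/m$. Thus $h'+h''=h$, $s+t=m$ and $sh''-th'=1$. Minimality of $m$ gives $h'/s\leq r_1$ and $h''/t\geq1-r_2$. If $s=1$, then $r_1<h/m=1/m$. If $t=1$, then $r_2<1-h/m=1/m$. Both contradict $r_3\geq1/m$, so $s$ and $t$ are coprime and at least $2$.

We compare $\Lambda$ with a toric string. Let $v=(0,1)$, and let $\sigma_1$ and $\sigma_2$ be the cones spanned by $v$ together with $(1,-r_1)$ and $(-1,1-r_2)$ respectively. In the minimal regular subdivisions of these cones, the rays next to $v$ are $(1,0)$ and $(-1,1)$. The compact curves of the resulting fan form a string with the same weights as $\Lambda$, and $v$ corresponds to $C$.

Put $v_1=(s,-h')\in\sigma_1$ and $v_2=(-t,h'')\in\sigma_2$. The linear function $(x,y)\mapsto hx+my$ is positive on both cones away from the origin, and equals $1$ at $v_1$ and $v_2$. So $v_i$ is not a sum of two nonzero lattice vectors of $\sigma_i$, and therefore spans a ray of the fan. Moreover $v_1,v_2$ is a basis of $\Z^2$, and $v=tv_1+sv_2$. It follows that the part of $\Lambda$ strictly between $v_1$ and $v_2$ can be blown down to a smooth point, over which $C$ is the divisor of weights $(t,s)$.

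Perform these blow-downs in $Z$. The image of $S_3$ is a rational curve of self-intersection number $st-c$ with one singular point, of topological type $x^s=y^t$. Replacing this point by its Milnor fibre gives an embedded symplectic surface $\Sigma$ of genus $(s-1)(t-1)/2$. Then
$$\Sigma\cdot\Sigma\geq st-s-t>0,\qquad c_1[\Sigma]=st-c+2-(s-1)(t-1)=m+1-c>0,$$
and Lemma~\ref{lem:crit} applies.
\end{proof}

\subsection{Compactifications with large $b^+$}

By \eqref{eq:dict}, the next proposition gives part (2) of Theorem~\ref{thm:A}.

\begin{proposition}
If $d_k\leq2g-2$ for some $k\geq1$, there are compactifications $(Z,K)$ with $b^+(Z)$ arbitrarily large.
\end{proposition}

\begin{proof}
We construct a neighbourhood of $K$ with weakly convex boundary. Let $\kappa$ be a canonical divisor of $C$. Sections of the orbifold canonical bundle tensored with $N^{-k}$ are sections of
$$\Big\lfloor\kappa+\sum(1-1/p_i)P_i-kN\Big\rfloor=\kappa-\lfloor kN\rfloor ,$$
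which has degree $2g-2-d_k\geq0$. The Jacobian of $C$ is divisible, and changing $N_0$ by a divisor of degree zero does not affect the graph of $K$. So we may assume that there is a nonzero section. It defines a holomorphic $1$-form on the total space of $N$. In a uniformising chart with fibre coordinate $w$, this form is
$$\theta=\phi(z)\,w^k\,dz .$$

Choose a Hermitian metric on $N$. Let $Q$ be the unit circle bundle, oriented as the boundary of the disc bundle; it is a smooth manifold. Let $R$ generate the circle action on $Q$, and let $\alpha$ be the $1$-form with $\alpha(R)=1$ whose kernel is the complex tangency. The curvature can be prescribed on small discs. Hence we may assume that $\alpha\wedge d\alpha>0$ over a neighbourhood of the finitely many zeros of $\phi$.

Put $\lambda=\Re\theta+\varepsilon\alpha$ on $Q$. The form $d\theta$ has type $(2,0)$, so it vanishes on complex lines, and $\alpha\wedge d\Re\theta=0$. Also $\Re\theta\wedge d\alpha=0$, since both factors annihilate $R$. Writing $z=x+iy$ and $\vartheta=\arg w$, we obtain
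$$\lambda\wedge d\lambda=k\,|\phi\, w^k|^2\,d\vartheta\wedge dx\wedge dy+\varepsilon^2\,\alpha\wedge d\alpha .$$
For small $\varepsilon>0$ this is positive everywhere. Thus $\lambda$ is a positive contact form with $\lambda(R)>0$.

Let $\sigma$ be the pull-back of an area form on the orbifold $C$. For small $\delta>0$, the form $\omega=\sigma+\delta\,d(\|w\|^2\alpha)$ is symplectic on the disc bundle. Its restriction to $Q$ is the pull-back of an area form, so $\lambda\wedge\omega>0$. Resolve the quotient points symplectically \cite{MW}. The result is a weak filling of $(Q,\ker\lambda)$ which contains $K$ as a symplectic divisor.

By Eliashberg \cite{El}, a weak filling embeds in a closed symplectic $4$-manifold. His cap contains a Lefschetz fibration over a disc, whose fibres may be taken to have genus at least two. Repeated fibre sums with closed Lefschetz fibrations make $b^+$ as large as we wish, and leave $K$ untouched.
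\end{proof}

\subsection{The ruling defined by the central curve}

In this subsection $Z$ is rational and $K\subset Z$ is a star-shaped divisor of spheres with $C\cdot C=0$. Let $J$ be a tame almost complex structure for which $K$ is holomorphic. By Theorem~\ref{thm:ruled} and Gromov compactness, every point lies on a connected $J$-holomorphic curve in the class $[C]$ with rational components. We call these curves {\em fibres}.

By positivity of intersections, the components of a fibre are orthogonal to $[C]$, and an irreducible curve orthogonal to $[C]$ is contained in every fibre which it meets. The intersection form on $[C]^\perp$ is negative semidefinite, with radical spanned by $[C]$. So distinct fibres are disjoint, and any proper subset of the components of a fibre is negative definite. Each fibre is a tree of embedded spheres with normal crossings, by \cite[Lemma 2.9 and Remark 2.12]{BO}; see also \cite{LZ}.

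The lattice $[C]^\perp$ is spanned by $[C]$ and classes of $(-1)$-spheres, and hence by components of fibres. Therefore
\begin{equation}\label{eq:b2}
b_2(Z)=2+\sum_{\text{fibres}}(\text{number of components}-1).
\end{equation}
Each $S_i$ is a section: it meets every fibre once, transversally, in a component of multiplicity one. All other components of $K$ lie in fibres. Thus the union $\widehat K$ of $K$ and the reducible fibres is a symplectic divisor.

\begin{lemma}\label{lem:hat}
For generic $J$, the components of $\widehat K$ outside $K$ are $(-1)$-spheres, and the diffeomorphism type of $(Z,\widehat K,K)$ depends only on the deformation class of $(Z,K)$.
\end{lemma}

\begin{proof}
A simple sphere $G$ has index $2c_1[G]-2$. For generic $J$, and along a generic path $J_t$, those not contained in $K$ therefore have $c_1[G]\geq1$. So the components of $\widehat K_t$ outside $K$ are $(-1)$-spheres at all times. Such spheres are automatically regular, and persist under small changes of $t$. By \eqref{eq:b2}, no further reducible fibres can appear. Hence $\widehat K_t$ moves by an isotopy.
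\end{proof}

\begin{lemma}\label{lem:bound}
If $Z\setminus K$ contains no symplectic $(-1)$-sphere, then for generic $J$ the number of components of $\widehat K$ is bounded in terms of the graph of $K$.
\end{lemma}

\begin{proof}
If $A\in[C]^\perp$ and $E_1,E_2,\dots$ are disjoint $(-1)$-spheres in fibres, semidefiniteness gives
\begin{equation}\label{eq:bessel}
\sum_l(A\cdot E_l)^2\leq-A\cdot A .
\end{equation}
Two adjacent $(-1)$-spheres in a fibre make up the whole fibre. So in a fibre containing a component of $K$, the components outside $K$ are disjoint, and each meets a component $T$ of $K$ in that fibre. Their number is bounded by \eqref{eq:bessel} with $A=[T]$.

Any other reducible fibre consists of two $(-1)$-spheres. Both meet $K$, so one meets some $S_i$ and the other some $S_j$. The number of these fibres is bounded by \eqref{eq:bessel} with $A=[S_i]-[S_j]$.
\end{proof}

\subsection{Singularities with three or four arms}

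\begin{proposition}\label{prop:alg}
In the situation of the previous subsection, suppose that $n\in\{3,4\}$. Then $(Z,\widehat K)$ is deformation equivalent to a projective pair. This pair is the total transform, under an iterated blow-up of $\C P^1\times\C P^1$, of three horizontal lines, some vertical lines and, if $n=4$, the graph of a rational function.
\end{proposition}

\begin{proof}
{\bf Step 1.} As long as a reducible fibre contains a $(-1)$-sphere which meets at most two other components of the divisor, blow it down. The sections remain disjoint. The inverse operations are blow-ups at nodes or smooth points, so it suffices to treat the pair at which this process stops.

Let $\sum m_jG_j$ be a remaining reducible fibre and $E$ a $(-1)$-sphere in it. Then $E$ meets at most two other $G_j$, since otherwise blowing it down would give a fibre with a triple point. Hence $E$ meets a section and has multiplicity one. As $E\cdot C=0$, it meets exactly one other $G_j$, which also has multiplicity one. So $E$ meets at least two sections. Now
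$$2=c_1(Z)[C]=\sum m_j(2+G_j\cdot G_j).$$
It follows that $n=4$, that there are exactly two $(-1)$-spheres, each meeting two sections, and that all other $G_j$ are $(-2)$-spheres. The equations $G_j\cdot C=0$ then show that the fibre is a string $(-1,-2,\dots,-2,-1)$ with all multiplicities one.

\smallskip\noindent
{\bf Step 2.} Take $J$ integrable near the divisor. In each such string, start at the end which meets $S_4$ and blow down all components except the other end. By \eqref{eq:b2}, we arrive at an $S^2$-bundle $Z'$ over $S^2$. The sections $S_1,S_2,S_3$ are still disjoint, while $S_4$ may meet them, possibly tangentially. Every such meeting point lies on a fibre belonging to the configuration.

For distinct $i,j\leq3$, the class $[S_i]-[S_j]$ is a multiple of $[C]$, so $S_i\cdot S_i+S_j\cdot S_j=0$. Hence $S_1,S_2,S_3$ are homologous and of square zero. Every $J$-holomorphic curve meets $C$ and $S_1$ nonnegatively, so neither of these classes can degenerate. By Gromov \cite{Gr}, the $J$-holomorphic spheres in the two classes are the fibres of the two components of a diffeomorphism
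$$({\rm pr}_1,{\rm pr}_2)\colon Z'\to S^2\times S^2 .$$
We have $S_i=S^2\times\{y_i\}$ for $i\leq3$. If $n=4$, then $S_4$ is the graph of a smooth map $f\colon S^2\to S^2$.

\smallskip\noindent
{\bf Step 3.} We look for a product complex structure making the configuration holomorphic. If $n=3$ or $f$ is constant, any one will do. Suppose that $f$ is not constant.

The structure $J$ preserves both summands of $T(S^2\times S^2)$. At each point of the graph, $df$ is complex linear for the induced structures on the summands. By compactness, $|df|^2\leq{\rm const}\cdot\det df$. Thus $f$ is quasiregular, and by Sto\"{\i}low's theorem it is a topological branched covering. Its critical points are the tangencies of $S_4$ with fibres of ${\rm pr}_2$, so they are exactly the finitely many branch points.

Consider a point of $S_4\cap S_i$. The spheres of both rulings which pass near it lie in the region where $J$ is integrable, and form holomorphic families. So near this point $J$ is a product of complex structures on the two factors, and $f$ is holomorphic for them. Extend the structures obtained near the $y_i$ to the whole second factor.

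Around each critical point outside $f^{-1}\{y_1,y_2,y_3\}$, change $f$ on a small disc so that it is smoothly modelled on $z\mapsto z^e$. This is achieved by a homotopy $f_s$, supported in these discs, during which their images avoid the $y_i$. Give the first factor the complex structure pulled back by $f_1$. We obtain a product structure $J'$ for which the graph of $f_1$ is holomorphic, and $J'=J$ near the points of $S_4\cap S_i$.

\smallskip\noindent
{\bf Step 4.} Let $\omega$ tame $J$, let $\omega'$ be a K\"ahler form for $J'$, and let $\sigma$ be the pull-back of an area form by ${\rm pr}_1$. The forms $\omega+t\sigma$, $t\geq0$, tame $J$. The forms $(1-s)\omega+s\omega'$ are positive on the fibres of ${\rm pr}_1$. So for large $T$ all the forms $(1-s)\omega+s\omega'+T\sigma$ are symplectic, and they are positive on $S_1,S_2,S_3$ and on all graphs in the homotopy.

Now deform $\omega$ to $\omega+T\sigma$, then move $S_4$ by the homotopy, and then deform linearly to the K\"ahler form $\omega'+T\sigma$. Near the points of $S_4\cap S_i$ the curves stay fixed and all the forms tame $J$. Hence the deformation lifts to the blow-up.
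\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $(Z,K)$ be a minimal compactification. It is rational by Theorem~\ref{thm:A}. Blow up $b-n$ times at the point where $C$ meets the first arm, so that $C\cdot C=0$. Choose $J$ generic and apply Proposition~\ref{prop:alg}. By Lemma~\ref{lem:bound}, the number of vertical lines and the number of blow-ups are bounded. So is the degree of the rational function, because its graph has to be separated from $S_1$. The projective pairs therefore lie in finitely many algebraic families. This proves finiteness.

If $n=4$, the cross-ratio of the four marked points of $C$ is the value of the rational function at the vertical line $C$. We move this line, or change the function if it is constant, so that the cross-ratio is that of the given singularity.

We may now assume that $(Z,K)$ is projective. A curve disjoint from $K$ would be a component of a reducible fibre, and hence a $(-1)$-sphere. So there is none. Undo the $b-n$ blow-ups and contract the arms, obtaining a normal projective surface $\overline Z$. By Nakai's criterion $C$ is ample on $\overline Z$. There are exact sequences
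$$0\to\mathcal O_{\overline Z}((k-1)C)\to\mathcal O_{\overline Z}(kC)\to\mathcal O_C(\lfloor kN\rfloor)\to0$$
(see \cite{P2}, \cite[Section 8]{SSW}). Since $H^1(\mathcal O_{\overline Z})=0$ and $d_k\geq0$, induction gives $H^1(\mathcal O_{\overline Z}(kC))=0$ for all $k\geq0$.

Let $A=\bigoplus_kH^0(\mathcal O_{\overline Z}(kC))$, and let $t\in A_1$ define $C$. Then $A/tA$ is the graded ring of the singularity. So $t\colon\operatorname{Spec}A\to\C$ is a smoothing whose nonzero fibres are isomorphic to $Z\setminus K$. The $\C^*$-action identifies its Milnor fibre with a large Stein domain in this affine surface. Up to deformation, this domain is the complement of a concave neighbourhood of $K$.
\end{proof}

\section{Infinite families of symplectic fillings}

\subsection{Twisted sums}

For $i=1,2$ let $(Z_i,D_i,F_i)$ be projective triples as in Theorem~\ref{thm:sum}. Fix an identification of $F_1\setminus D_1$ and $F_2\setminus D_2$ with one punctured sphere $P$. Suppose that we are given characters of the groups $\pi_1(Z_i\setminus D_i)$, with values in the twelfth roots of unity, which agree on $P$. We denote them all by $\chi$. Let $U_i\subset H^1(P;\chi)$ be the image of $H^1(Z_i\setminus D_i;\chi)$.

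\begin{proposition}\label{prop:twist}
Suppose that $U_1\subset U_2$ and $\dim U_2\leq l$. Suppose also that there are $u\in U_1$ and disjoint simple closed curves $\gamma_1,\dots,\gamma_l\subset P$, with $l\geq1$, such that
\begin{enumerate}[\rm (i)]
\item $\chi(\gamma_j)=1$ and $u(\gamma_j)\neq0$ for all $j$;
\item $\chi$ is nontrivial on every component of $P\setminus\bigcup\gamma_j$.
\end{enumerate}
Then the Dehn twist $\tau$ along one of the $\gamma_j$ has the following property. If $(Z^{(k)},D^{(k)})$ denotes the sum along $\tau^k$, then the groups $G_k=\pi_1(Z^{(k)}\setminus D^{(k)})$ fall into infinitely many isomorphism classes.
\end{proposition}

Note that the weighted graph of $D^{(k)}$ does not depend on $k$.

\begin{proof}
Let $\gamma_j^*\in H^1(P;\chi)$ be the image of a generator of $H^0(\gamma_j;\chi)$ under the Mayer--Vietoris connecting map. By (ii) these classes are linearly independent. They vanish on $\gamma_1$, whereas $u$ does not. So $u,\gamma_1^*,\dots,\gamma_l^*$ are independent, and some $\gamma=\gamma_j$ satisfies $\gamma^*\notin U_2$. Let $\tau$ be the twist along $\gamma$. With a suitable normalisation of $\gamma^*$, over any field,
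\begin{equation}\label{eq:PL}
\tau^kv=v+k\,v(\gamma)\,\gamma^*\qquad\text{for all }v\in H^1(P;\chi).
\end{equation}

Since $\tau$ acts trivially on $H_1(P)$, the two characters glue to a character $\chi$ of $G_k$. Let $\F$ be either $\C$ or a residue field of $\Z[e^{2\pi i/12}]$ of characteristic $p>3$. Put $h(k,\F)=\dim_\F H^1(G_k;\chi)$.

The two halves of $Z^{(k)}\setminus D^{(k)}$ meet in a circle bundle over $P$. Its twisted $H^0$ vanishes. Its twisted $H^1$ is that of $P$, by the argument for Lemma~\ref{lem:coh}(1). That lemma and the Mayer--Vietoris sequence give
$$h(k,\F)=c(\F)+\dim\big(\tau^kU_1(\F)\cap U_2(\F)\big).$$
Here $c(\F)$ is the sum of the dimensions of the kernels of the two restriction maps, and is independent of $k$.

Over $\C$, formula \eqref{eq:PL} shows that $\tau^ku\notin U_2$ for $k\neq0$. As $U_1\subset U_2$, we get $h(k,\C)<h(0,\C)$. In characteristic $p$, the map $\tau^p$ acts trivially. Therefore
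$$h(p,\F)=h(0,\F)\geq h(0,\C)>h(p,\C).$$
A finitely presented group has only finitely many characters of order dividing twelve. For each of them, the dimension of $H^1$ in characteristic $p$ exceeds that over $\C$ for only finitely many $p$. So finitely many groups cannot account for all the $G_p$.
\end{proof}

Our cocycles come from maps to Euclidean orbifolds. Let $B$ be a sphere with four cone points of order two, or three of order three. Its orbifold group acts on $\C$ without a fixed point. The standard generators $a_1,a_2,\dots$ act as rotations of the given order, all with the same linear part.

Let $f\colon\C P^1\to B$ have degree $r$ and be unramified over the cone points, and let $P$ be the complement of their preimages. Lift a disc which contains the cone points and no critical value. This gives standard generators $x_1,x_2,\dots$ of $\pi_1(P)$ which map to the sequence $a_1,a_2,\dots$ repeated $r$ times. A product of the $x_j$ with increasing indices is represented by a simple closed curve. Two such curves can be taken disjoint if all indices of one precede those of the other.

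The choices of cone points and of $f$, with $r$ fixed, form a connected space. This remains true if we also mark some further points of $\C P^1$ not lying over cone points. Hence any two choices are related by a diffeomorphism of marked spheres which matches the homomorphisms to the orbifold group.

\subsection{Three and four arms}

We treat cases (a) and (b) of Theorem~\ref{thm:C} together, taking $m=8$ and $m=4$ respectively.

\subsubsection*{{\it The first summand}}
Let the group $\mu_m$ of $m$-th roots of unity act on $\C P^1\times\C P^1$ by $(x,y)\mapsto(\zeta x,\zeta y)$. Let $Z_1$ be the minimal resolution of the quotient. Over each of $(0,0)$ and $(\infty,\infty)$ there is a $(-m)$-curve. Over each of $(0,\infty)$ and $(\infty,0)$ there is a string of $m-1$ curves of square $-2$.

The lines $x=\infty$, $y=0$ and $y=\infty$ give curves $C$, $T_0$ and $T_\infty$ of square $-\frac1m-\frac{m-1}m=-1$. The lines $y^8=1$ give $8/m$ disjoint spheres of square zero, each meeting $C$ once. Let $D_1$ be the union of all these curves, including the exceptional ones. Let $F_1$ be the image of the line $x=1$. It has square zero, meets $T_0$ and $T_\infty$ once each, and meets each of the $8/m$ spheres in $m$ points.

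Let $B$ be the sphere with coordinate $w=y^2$ and cone points of order two at $w^4=1$. The group $\mu_m$ acts on $B$ by isometries of the flat metric $|dw|^2/|w^4-1|$. The quotient $B'$ is a Euclidean orbifold, of type $(4,4,2)$ for $m=8$ and $(2,2,2,2)$ for $m=4$. The function $y^m$ makes $Z_1\setminus D_1$ a line bundle over the complement of the cone points of $B'$. Let $\chi$ be the linear part of the holonomy of $B'$, and $u$ the class of its translation part.

Any affine action with linear part $\chi$ sends a loop around a cone point to a rotation of the order of that point. So it factors through the orbifold group of $B'$. Consequently $U_1$ is contained in the pull-back of $H^1(B;\chi)$ under the double covering $F_1\to B$.

\subsubsection*{{\it The second summand}}
Consider the net of curves of bi-degree $(2,2)$
$$\lambda_0(x^2y^2+1)+\lambda_1(x^2+y^2)+2\lambda_2xy=0 .$$
It has no base points. Its members are reducible along the six lines $\lambda_0=0$, $\lambda_1=0$ and $\lambda_2=\pm\lambda_0\pm\lambda_1$. On the last four, the equation reads $\lambda_0(xy\pm1)^2+\lambda_1(x\pm y)^2=0$. A general pencil in the net thus has eight simple base points, and six members which consist of two smooth $(1,1)$-curves meeting at two nodes. Each of these twelve curves contains four base points, and two from different members share exactly two.

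Let $Z_2$ be the blow-up at the base points and at the nodes of four of the six members. The pencil becomes a morphism $f\colon Z_2\to\C P^1$ with four fibres of the form $A_j+A_j'+2E_j+2E_j'$. Here $A_j$ and $A_j'$ are disjoint $(-4)$-spheres. Choose one component from each of the two remaining members; these are $(-2)$-spheres $T$ and $T'$. Put
$$D_2=T\cup T'\cup\bigcup_{j=1}^4(A_j\cup A_j').$$
Let $F_2$ be a general line $x={\rm const}$. It has square zero and meets each of the ten spheres once, and $f|_{F_2}$ has degree two.

Since $E_j$ and $E_j'$ have multiplicity two, $f$ induces a homomorphism from $\pi_1(Z_2\setminus D_2)$ to the group of a sphere with four cone points of order two. Let $\chi$ be the linear part of the resulting action. It is $-1$ on the meridians of $A_j$ and $A_j'$, and $1$ on those of $T$ and $T'$.

We claim that $\dim U_2\leq2$. A homomorphism $\pi_1(Z_2\setminus D_2)\to\F_2$ is determined by its values on the meridians. The curve $E_j$ forces the same value $\epsilon_j$ at $A_j$ and $A_j'$. There are base points on $T$ only, on $T'$ only, and on neither. Their exceptional curves force $\sum\epsilon_j=0$, and the value zero at $T$ and $T'$. The homomorphisms therefore form a space of dimension at most three, and Lemma~\ref{lem:coh}(2) proves the claim.

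\subsubsection*{{\it The sum}}
Identify $F_1$ with $F_2$ so that the two homomorphisms to the orbifold group of $B$ agree, and $T_0,T_\infty$ are matched with $T,T'$. Then $U_1\subset U_2$. In the holonomy of $B$, the half-turns $a_1$ and $a_2$ are distinct, so $a_1a_2$ is a nonzero translation. Proposition~\ref{prop:twist} applies with $\gamma_1=x_1x_2$ and $\gamma_2=x_5x_6$.

The divisor $D^{(k)}$ is a star-shaped tree of spheres with central curve $C$ of square $-1$. It has $8/m$ arms consisting of a single $(-4m)$-sphere, and two arms with continued fractions
$$[m,3,\underbrace{2,\dots,2}_{m-1}]=\frac{2m^2}{2m+1},\qquad
[\underbrace{2,\dots,2}_{m-1},3,m]=\frac{2m^2}{2m^2-2m+1}.$$
This is the compactifying divisor in case (a) for $m=8$, and in case (b) for $m=4$. For the two long arms $r_1+r_2=1+1/m^2$, so \eqref{eq:floor} holds and the singularities are rational. By \eqref{eq:dict}, these two cases of Theorem~\ref{thm:C} are proved.

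\subsection{Singularities with reduced fundamental cycle}

The remaining examples are built from the line arrangements
$$\mathcal A_r:\quad(x^r-y^r)(y^r-z^r)(z^r-x^r)=0,\qquad r=2,3,9 .$$
The $3r$ lines form three classes indexed by $\Z/r$. The lines of each class pass through one coordinate point. Lines with indices $i,j,k$ in the three classes are concurrent when $i+j+k=0$. We call these $r^2$ points the {\em base points}.

Blow up the base points and, if $r\neq2$, the coordinate points. Let $M_r$ be the complement of the proper transforms of the lines. The pencil spanned by $x^r-y^r$ and $y^r-z^r$ maps $M_r$ to $\C P^1$. The fibres over the three special values are empty if $r=2$, and have multiplicity $r$ otherwise. So we get a surjection $\rho_r$ from $\pi_1(M_r)$ to the group of the sphere with three cone points of order three. Its linear part $\chi$ is $\eta=e^{2\pi i/3}$ on every meridian.

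A homomorphism $\pi_1(M_r)\to\F_3$ is given by three functions on $\Z/r$ whose values at $i,j,k$ add up to zero whenever $i+j+k=0$. Such functions differ from one common homomorphism $\Z/r\to\F_3$ by three constants with sum zero. Lemma~\ref{lem:coh}(2) gives
\begin{equation}\label{eq:ceva}
\dim H^1(M_2;\chi)\leq1,\qquad\dim H^1(M_r;\chi)\leq2\quad(r=3,9).
\end{equation}
Note also that $a_ia_ja_i$ is a nonzero translation for $i\neq j$, since $a_i^3=1$ and $a_i\neq a_j$.

\subsubsection*{{\it Case {\rm (c)}}}
Take two copies of the plane with the arrangement $\mathcal A_2$. In both, blow up the four base points and the same general point $q$. Each class consists of two lines $A$ and $A'$. In the first copy, blow up $A\cap A'$, obtaining a curve $T$. Then blow up $T\cap A'$, obtaining a curve $E$. The corresponding fibre of the pencil is now $A+2T+3E+A'$, and
$$A\cdot A=T\cdot T=-2,\qquad A'\cdot A'=-3 .$$
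In the second copy do the same with the roles of $A$ and $A'$ exchanged. Carrying this out for all three classes defines $Z_1$ and $Z_2$.

Let $F_i$ be the proper transform of a fixed general line through $q$. Let $D_i$ consist of the six lines and the three curves $T$. We add to $D_1$ the proper transform $C$ of another general line through $q$.

Since $E$ has multiplicity three, $\rho_2$ descends to both complements. By \eqref{eq:ceva} and Lemma~\ref{lem:coh}(1), $U_1=U_2$ is spanned by its class $u$. Proposition~\ref{prop:twist} applies with $\gamma_1=x_1x_2x_4$, which maps to $a_1a_2a_1$. The divisor $D^{(k)}$ consists of $C$, of square zero, and six arms $(-5,-2)$. As $[5,2]=9/2$, this is the compactifying divisor in case (c).

\subsubsection*{{\it Case {\rm (d)}}}
Let $Z_1$ and $Z_2$ be the blow-ups used to define $M_9$ and $M_3$. Let $D_1$ consist of the $27$ lines, which have square $-9$, and a general line $C$. Let $F_1$ be the exceptional curve over a coordinate point. Let $D_2$ consist of the nine lines, which have square $-3$, and let $F_2$ be a general line. Then $F_1\cdot F_1=-1$, $F_2\cdot F_2=1$, and each $F_i$ meets $D_i$ in nine points.

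The arrangement $\mathcal A_3$ belongs to a second pencil. Indeed, for $t^3=1$,
$$(x-ty)(y-tz)(z-tx)=t^2(xy^2+yz^2+zx^2)-t(x^2y+y^2z+z^2x).$$
Each of these three cubics consists of three concurrent lines. The remaining nine triple points, which include the coordinate points, form the base locus of the second pencil. It thus defines a morphism $f\colon Z_2\to\C P^1$ whose restriction to $M_3$ has three fibres of multiplicity three. We obtain a second action $\rho'$ of $\pi_1(M_3)$ with linear part $\chi$.

Cubing the coordinates gives a morphism $M_9\to M_3$, and we pull $\rho'$ back by it. This morphism maps $F_1$ with degree three onto a section of $f$. So on both $F_1$ and $F_2$ our action is induced by a map of degree three which is unramified over the cone points. Identify $F_1$ and $F_2$ so that the two actions agree, and let $u\in U_1\cap U_2$ be their class.

The class of $\rho_9$ in $H^1(M_9;\chi)$ is nonzero. It vanishes on $P$, because $F_1$ lies in a special fibre of the pencil defining $\rho_9$, so that $\pi_1(P)$ acts with a fixed point. By \eqref{eq:ceva} and Lemma~\ref{lem:coh}(1), $U_1$ is spanned by $u$. Hence $U_1\subset U_2$. Proposition~\ref{prop:twist} applies with $\gamma_1=x_1x_2x_4$ and $\gamma_2=x_5x_6x_8$, which map to $a_1a_2a_1$ and $a_2a_3a_2$.

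The divisor $D^{(k)}$ consists of $C$, of square one, nine $(-12)$-spheres and eighteen $(-9)$-spheres. This is the compactifying divisor in case (d).

In cases (c) and (d) we have $b\geq n$. So the singularities are rational and their contact links are planar \cite{Sch}. By Wendl \cite{W}, their minimal fillings are deformation equivalent to Stein fillings. This completes the proof of Theorem~\ref{thm:C}.

\subsubsection*{{\it Five arms}}
\begin{proof}[Proof of Theorem~\ref{thm:D}]
Let $Z_1=Z_2$ be the blow-up of the plane at all seven singular points of $\mathcal A_2$. Let $D_i$ consist of the six lines and the exceptional curves over the coordinate points, so that $Z_i\setminus D_i=M_2$. Let $E$ be one of these exceptional curves. Projection from the corresponding point is a ruling of $Z_i$, and we take a general fibre as $F_i$.

The curve $E$ and four of the lines are disjoint sections. There are four reducible fibres. Two are pairs of $(-1)$-curves, each of which meets a section. The other two are strings $(-1,-2,-1)$, in which the middle curve meets $E$ and each end meets two of the four other sections.

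By \eqref{eq:ceva}, $U_1=U_2$ is spanned by the class $u$ of $\rho_2$. The character $\chi$ is $\eta^2$ at the puncture on $E$, and $\eta$ at the other four. The image of $\pi_1(P)$ has finite index in the orbifold group, so it has no fixed point. Hence one of the last four standard generators is a rotation whose centre differs from that of the generator at $E$. The product of these two is a nonzero translation, and is represented by a simple closed curve. So Proposition~\ref{prop:twist} applies with $l=1$.

In $Z^{(k)}$ we obtain a section $E$ of square $-2$ and sections $S_1,\dots,S_4$ of square $-4$. There are four strings $(-1,-2,-1)$, which we number from $1$ to $4$. In the $i$-th string let $T_i$ be the middle curve, and let $A_i$ be the end which meets $S_i$. Blow up $T_i\cap E$, and the point where $A_i$ meets its other section. Call the result $\widetilde Z^{(k)}$. For a general fibre $C$, the divisor
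$$K=C\cup E\cup\bigcup_{i=1}^4(S_i\cup A_i\cup T_i)$$
is star-shaped with five arms and $C\cdot C=0$. The weights in the arms are at most $-2$ and do not depend on $k$. So the pairs $(\widetilde Z^{(k)},K)$ are compactifications for one singularity with $b=n=5$.

Choose $J$ making $K$ and the eight reducible fibres described above holomorphic. By \eqref{eq:b2} there are no other reducible fibres. The components outside $K$ are $(-1)$-spheres, so they persist when $J$ is made generic. We have thus found the divisor $\widehat K$ of Lemma~\ref{lem:hat}, and all its components meet $K$. A symplectic $(-1)$-sphere disjoint from $K$ would persist in the same way and give a component of $\widehat K$ disjoint from $K$. Hence the compactifications are minimal.

By Lemma~\ref{lem:hat}, a deformation class of compactifications determines a finite set of groups: the fundamental groups of the complements of the subdivisors of $\widehat K$. The total transform of $D^{(k)}$ is such a subdivisor, so the set for $\widetilde Z^{(k)}$ contains $G_k$. By Proposition~\ref{prop:twist}, infinitely many deformation classes occur.
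\end{proof}

\section{Conclusion}

For weighted homogeneous singularities with a rational central curve, the results are as follows.
\begin{enumerate}[\rm (1)]
\item All fillings are complements of the compactifying divisor in rational surfaces if and only if the singularity is rational.
\item Fix $n\in\{3,4\}$ and $b\geq n-1$. All rational singularities with these values of $n$ and $b$ have finitely many minimal fillings if and only if $b\geq n$.
\item Fix $n\leq6$. All singularities with $n$ arms and $b\geq n$ have finitely many minimal compactifications if and only if $n\leq4$.
\end{enumerate}
The singularities (c) and (d) are sandwiched. By Baykur, N\'emethi and Plamenevskaya \cite{BNP}, only finitely many diffeomorphism types of Milnor fibres occur for their links. So infinitely many of our Stein fillings are not Milnor fibres of any singularity with the same link.

We have not shown that the fillings in cases (a) and (b) are Stein. In Theorem~\ref{thm:D} we distinguish the pairs $(Z,K)$. To distinguish the fillings themselves for $n=5$, one would have to control the contactomorphisms of the link, a point also left open in \cite{BO}.

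\end{document}
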